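\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oi}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pring}{\C[\mathbb{X}]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Exponential instability of border bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
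Border bases are preferred to Gr\"obner bases in numerical work because a suitable order ideal is expected to give a stable description of a zero-dimensional ideal. We show that such an order ideal need not exist. There are sets of $\mu$ real points with a basis of monomials of degree at most three and condition number below $18$, for which \emph{every} border basis has a coefficient of size $2^{\Omega(\sqrt\mu)}$ and is destroyed by a perturbation of size $2^{-\Omega(\sqrt\mu)}$. For homogeneous ideals of colength $\mu$ containing all monomials of degree five, coefficients of size $2^{\Omega(\mu)}$ can be unavoidable.

This is optimal up to a logarithm in the exponent. A polynomial time algorithm finds a border basis with coefficients at most $2^{O(\mu\log\mu)}$ in bounded degree, and at most $2^{O(\mu^4\log\mu)}$ for every ideal with zeros in the unit polydisc. The instability is caused by closure under division: in bounded degree, bases connected to $1$ achieve polynomial bounds. Finally, approximating the best border basis within an exponential factor is NP-hard.
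\end{abstract}
\maketitle

\section{Introduction}

A border basis describes a zero-dimensional ideal $I$ by rewriting monomials in terms of an \emph{order ideal}, a set of monomials that is closed under division and forms a basis modulo $I$. Its coefficients are the entries of the multiplication matrices from which zeros, normal forms and interpolants are computed. We refer to \cite{KK,St} for introductions and to \cite{Ro} for a recent survey.

\subsection{Stability of border bases}

The main argument for border bases is numerical. A Gr\"obner basis takes its leading terms from a term ordering, even if their coefficients are tiny, and so it can blow up under small changes of the input. A border basis may use any order ideal that is a basis modulo $I$. Being a basis is an open condition, and the coefficients vary continuously as long as it holds \cite{KR,MT}.

This is a qualitative statement. It does not say how large the coefficients are, or how far the input may move. Both depend on the order ideal. Braun and Pokutta \cite{BP09,BP16} therefore characterized the admissible order ideals as the integral points of a polytope, so that a preferred one can be selected; numerical suitability is one of their stated motives. This leaves a basic question:
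\begin{quote}
\emph{If the input is well conditioned, is there always a well-conditioned border basis?}
\end{quote}

\subsection{Earlier work on choosing a basis}

For measured points, Abbott, Fassino and Torrente \cite{AFT} call an order ideal \emph{stable} if it stays linearly independent under all perturbations within a given tolerance. Their algorithm searches for one, but its output may be too small to be a basis. Heldt, Kreuzer, Pokutta and Poulisse \cite{HKPP} compute approximate border bases instead. For solving equations, Mourrain \cite{Mou} and Mourrain and Tr\'ebuchet \cite{MT} use the larger class of bases \emph{connected to $1$}. Telen and Van Barel \cite{TV}, see also \cite{TMV}, select monomials by pivoted QR factorization. They observe that the resulting bases give better accuracy and are typically not order ideals.

The negative results that we know of are of two kinds. Real Vandermonde matrices are ill conditioned exponentially in the \emph{degree} \cite{Be}, and several particular rootfinding methods can worsen the conditioning of a system \cite{NT,GT}. Neither kind shows that closure under division is itself an obstacle. In the other direction, we know of no explicit bound for the best border basis of an arbitrary ideal.

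\subsection*{Our contribution}

We answer the question in the negative and determine the extent of the failure. Let $\mu$ be the colength of $I$. The \emph{height} of a border basis is the largest modulus of a coefficient.

\begin{description}
\item[Data without a stable border basis]
We construct $\mu$ well-separated points in the unit cube on which cubic interpolation has condition number below $18$. Every border basis of their ideal has height $2^{\Omega(\sqrt\mu)}$, and no order ideal of size $\mu$ is stable for a tolerance of $2^{-\Omega(\sqrt\mu)}$ (Theorem~\ref{thm:points}). This applies to all algorithms that return a border basis.

\item[The optimal height in bounded degree]
For homogeneous ideals containing all monomials of a fixed degree, at least five, the worst-case height of the best border basis lies between $2^{\Omega(\mu)}$ and $2^{O(\mu\log\mu)}$ (Theorem~\ref{thm:graded} and Corollary~\ref{cor:upper}).

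\item[An algorithm with a guarantee for every ideal]
The upper bound is attained in polynomial time (Theorem~\ref{thm:upper}). The same algorithm gives height $2^{O(\mu^4\log\mu)}$ for every ideal with zeros in the unit polydisc, however its zeros cluster and however many variables there are. No such bound holds for Gr\"obner bases.

\item[A class of bases that is stable]
In bounded degree there is always a basis connected to $1$ of polynomial height (Theorem~\ref{thm:connected}). So the two notions of border basis in current use are exponentially far apart.

\item[Hardness]
It is NP-hard to distinguish optimal height at most $8$ from optimal height at least $2^{\mu^{1/2-\varepsilon}}$ (Theorem~\ref{thm:hard}).
\end{description}

The lower bounds come from colorings of points in the plane in which no line has three colors. Such colorings arise from non-archimedean valuations, as in Monsky's theorem \cite{Mon}, and Hales and Straus \cite{HS} studied the converse. We show that an order ideal induces such a coloring, and that a small configuration already makes it incompatible with the usual absolute value.

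The upper bounds use the classical idea of exchanging basis elements to increase a volume \cite{Kn,GE}. Over a non-archimedean field, weighted versions of this lead to the Gr\"obner bases of Chan and Maclagan \cite{CM}. Over $\C$ near ties spoil closure under division. We remove them with a convex term in the objective, which acts as a deterministic substitute for the isolation lemma \cite{MVV}.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the measures of stability. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:hard} contains the hardness result, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\pring=\C[x_1,\dots,x_n]$, let $I$ be a zero-dimensional ideal, and put $A\coloneqq\pring/I$ and $\mu\coloneqq\dim A$. We assume $\mu\ge2$. A monomial is identified with its exponent vector when convenient. For a polynomial, $\norm{f}_1$ is the sum of the moduli of its coefficients. Logarithms are to base $2$, and $\varphi\coloneqq(1+\sqrt5)/2$.

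A \emph{monomial basis} is a set $B$ of monomials that is a basis of $A$. Its \emph{degree} is the largest degree of an element, and its \emph{border} is $\partial B\coloneqq\{x_is\mid s\in B,\ 1\le i\le n\}\setminus B$. Every monomial $t$ has a unique expansion
\[
t\equiv\sum_{s\in B}c_B(t,s)\,s \pmod I .
\]
We call $B$ \emph{connected to $1$} if $1\in B$ and every other element of $B$ is a variable times an element of $B$. If a monomial basis $\oi$ is closed under division, we say that it is an \emph{order ideal of $I$}. The polynomials $t-\sum_s c_\oi(t,s)s$ with $t\in\partial\oi$ then form the \emph{$\oi$-border basis}.

\begin{defn}
The \emph{height} $H(B)$ is the maximum of $1$ and all $\abs{c_B(t,s)}$ with $t\in\partial B$ and $s\in B$. The \emph{optimal height} $H(I)$ is the minimum of $H(\oi)$ over all order ideals of $I$.
\end{defn}

\begin{defn}
Let $X\subset\C^n$ consist of $\mu$ points, and let $B$ be a set of $\mu$ monomials. The \emph{evaluation matrix} is $E_B\coloneqq(s(P))_{P\in X,\,s\in B}$. The \emph{stability radius} $\rho(B,X)$ is the infimum of all $\varepsilon$ such that $E_B$ can be made singular by changing each coordinate of each point by at most $\varepsilon$.
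\end{defn}

Thus $B$ is a monomial basis for the vanishing ideal $I(X)$ exactly if $E_B$ is invertible.

\begin{example}[Gr\"obner bases have unbounded height]
For $0<\varepsilon\le1$, let $I$ be generated by $x_1x_2-\varepsilon(x_1^2+x_2^2)$ and all cubic monomials. In every term ordering the leading term of the quadric is a square, so every reduced Gr\"obner basis has a coefficient of modulus $1/\varepsilon$. The order ideal $\{1,x_1,x_2,x_1^2,x_2^2\}$ has height $1$.
\end{example}

\subsection{Bounded ideals}

Some normalization is needed, since already the ideal $(x^2-a)$ has height $\abs a$ for large $a$. The following one does not refer to a basis.

\begin{defn}
Let $d,\kappa\ge1$. The ideal $I$ is \emph{$(d,\kappa)$-bounded} if every monomial of degree $d+1$ is congruent modulo $I$ to a polynomial $f$ with $\deg f\le d$ and $\norm f_1\le\kappa$.
\end{defn}

By induction, every monomial $t$ is then congruent to a polynomial of degree at most $d$ and norm at most $\kappa^{\deg t}$. An ideal containing all monomials of degree $d+1$ is $(d,1)$-bounded. We say that $X$ is \emph{$(d,\ell)$-interpolable} if it lies in the closed unit polydisc and the indicator function of each of its points is given by a polynomial $f$ with $\deg f\le d$ and $\norm f_1\le\ell$.

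\begin{lem}\label{lem:bounded}\mbox{}
\begin{enumerate}
\item If the zeros of $I$ lie in the closed unit polydisc, then $I$ is $(\mu,2^\mu)$-bounded.
\item If $X$ is $(d,\ell)$-interpolable, then $I(X)$ is $(d,\mu\ell)$-bounded.
\item Let $X$ lie in the closed unit polydisc and let $B$ be a monomial basis of degree at most $d$. Then $\rho(B,X)\ge1/(2d\mu\norm{E_B^{-1}}_1)$, where $\norm\cdot_1$ is the largest absolute column sum.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A composition series of $A$ gives zeros $P_1,\dots,P_\mu$ of $I$, with repetitions, whose maximal ideals have product contained in $I$. Hence $\prod_{j=1}^\mu(x_{i_j}-x_{i_j}(P_j))\in I$ for all $i_1,\dots,i_\mu$. Expand the product and multiply by one more variable.

(2) On $X$ a monomial is a combination of the $\mu$ indicator functions with coefficients of modulus at most $1$.

(3) The claimed bound is less than $1/d$, as $\norm{E_B}_1\le\mu$. A perturbation of size $\varepsilon\le1/d$ changes each entry of $E_B$ by at most $(1+\varepsilon)^d-1\le2d\varepsilon$. The matrix stays invertible if $2d\mu\varepsilon\norm{E_B^{-1}}_1<1$.
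\end{proof}

\section{Ideals without a stable border basis}\label{sec:lower}

We first isolate the combinatorial obstruction. Then we realize it by a set of points. The last subsection gives a more economical variant for homogeneous ideals.

\subsection{Colorings}\label{sec:colorings}

A \emph{configuration} $\cT$ is a finite set of triples of nonzero real vectors, each triple spanning a plane. A \emph{flag} is a pair $(p,T)$ with $p\in T\in\cT$. A \emph{coloring} assigns to each vector $p$ of the configuration a coordinate $c(p)$ with $p_{c(p)}\ne0$. It is \emph{admissible} if no triple receives three different colors. Its \emph{loss} is the maximum of $\norm p_\infty/\abs{p_{c(p)}}$ over all $p$.

Let $0,i,j$ be distinct coordinates and let $\alpha,\beta>0$. With $e_i$ denoting unit vectors, put
\[
p_i(\alpha)\coloneqq e_0+\alpha e_i,\qquad r\coloneqq e_0+\alpha e_i+\beta e_j .
\]
The \emph{gadget} $G_{ij}(\alpha,\beta)$ consists of the three triples
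\begin{equation}\label{eq:gadget}
\{p_i(2\alpha),\,p_j(2\beta),\,r\},\qquad
\{p_i(\alpha),\,e_j,\,r\},\qquad
\{p_j(\beta),\,e_i,\,r\}.
\end{equation}
Each spans a plane; in the first, $r$ is the midpoint of the other two vectors. We say that $i$ \emph{switches at $\alpha$} if $c(p_i(\alpha))=0$ and $c(p_i(2\alpha))=i$. Let $\Sigma_L\coloneqq\{2^l\mid -L\le l<L\}$.

\begin{lem}\label{lem:color}
Let $c$ be an admissible coloring of $\cT$.
\begin{enumerate}
\item If $\cT$ contains $G_{ij}(\alpha,\beta)$, then it is impossible that $i$ switches at $\alpha$ and $j$ switches at $\beta$.
\item If $p_i(2^l)$ occurs in $\cT$ for all $-L\le l\le L$ and the loss is less than $2^L$, then $i$ switches at some $\alpha\in\Sigma_L$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose both switches occur. If $c(r)$ is $0$, $i$ or $j$, then respectively the first, second or third triple in \eqref{eq:gadget} has three colors.

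(2) The bound on the loss gives $c(p_i(2^{-L}))=0$ and $c(p_i(2^L))=i$.
\end{proof}

Let $\cT_L$ be the union of the gadgets $G_{12}(\alpha,\beta)$ with $\alpha,\beta\in\Sigma_L$. It is a configuration in $\R^3$ with $12L^2$ triples and $36L^2$ flags. By Lemma~\ref{lem:color}, every admissible coloring of $\cT_L$ has loss at least $2^L$.

\subsection{Well-conditioned sets of points}

We use variables $u_0,u_1,u_2$, a variable $y_p$ for each vector of $\cT_L$, a variable $z_T$ for each triple, and a variable $w_F$ for each flag. Write $\bar p\coloneqq p/\norm p_\infty$. For a flag $F=(p,T)$ and $\epsilon\in\{0,1\}^3$, let $P_{F,\epsilon}$ be the point with
\[
(u_0,u_1,u_2)=\epsilon_1\bar p,\qquad y_p=\epsilon_2,\qquad z_T=\epsilon_3,\qquad w_F=1,
\]
and all other coordinates zero. These eight points form the \emph{box} of $F$. Let $X_L$ be the union of all boxes.

\begin{thm}\label{thm:points}
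For $L\ge1$, the set $X_L\subset[0,1]^n$ has $\mu=288L^2$ points, at mutual distance at least $1$ in the maximum norm.
\begin{enumerate}
\item It is $(3,8)$-interpolable. It has a monomial basis $B$ of degree $3$ such that $E_B$ has spectral condition number less than $18$ and $\rho(B,X_L)\ge1/(48\mu)$.
\item Every order ideal $\oi$ of $I(X_L)$ satisfies
\[
H(\oi)\ge2^L\qquad\text{and}\qquad\rho(\oi,X_L)\le2^{-L},
\]
and $E_\oi$ has spectral condition number at least $2^L$.
\end{enumerate}
\end{thm}
\begin{proof}
For each vector $p$ fix a coordinate $b=b(p)$ with $\bar p_b=1$. On the box of $F=(p,T)$ the variables $u_b,y_p,z_T$ take the values $\epsilon_1,\epsilon_2,\epsilon_3$. Different boxes differ in a coordinate $w_F$. This gives the claim on distances.

(1) For each flag $F=(p,T)$, put into $B$ the monomial $u_by_pz_T$ and the seven monomials $w_Fs$, where $s$ is a proper divisor of $u_by_pz_T$. All eight vanish outside the box of $F$. Thus $E_B$ is block diagonal, and every block is the third Kronecker power of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Its condition number is $\varphi^6<18$, and its inverse has entries $0,\pm1$. So $X_L$ is $(3,8)$-interpolable, and Lemma~\ref{lem:bounded}(3) bounds the radius.

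(2) We extract a coloring from $\oi$. Let $\lambda$ denote a linear form in $u_0,u_1,u_2$. By construction,
\begin{equation}\label{eq:relations}
y_p\lambda\in I(X_L)\ \text{ if }\lambda(p)=0,\qquad
z_T\lambda\in I(X_L)\ \text{ if $\lambda$ vanishes on }T .
\end{equation}
Since $\oi$ is linearly independent on $X_L$, it contains at most one of the three monomials $u_ay_p$, and at most two of the three monomials $u_az_T$.

For a flag $F=(p,T)$ consider the functional
\[
\Delta_F(f)\coloneqq\sum_{\epsilon\in\{0,1\}^3}(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}f(P_{F,\epsilon}).
\]
As $\oi$ spans all functions on $X_L$, some $t\in\oi$ has $\Delta_F(t)\ne0$. Then $t$ depends on each of $\epsilon_1,\epsilon_2,\epsilon_3$ on the box, so it is divisible by $u_ay_pz_T$ for some $a$ with $p_a\ne0$. Closure under division gives
\[
u_ay_p\in\oi\qquad\text{and}\qquad u_az_T\in\oi .
\]
The first membership shows that $a$ depends only on $p$; call it $c(p)$. The second shows that the coloring $c$ is admissible.

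Hence there is a vector $p$ such that $a=c(p)$ satisfies $\bar p_a\le2^{-L}$. In particular $a\ne b$. Now $y_p\in\oi$ and $u_by_p\notin\oi$, so $u_by_p$ is a border monomial. By \eqref{eq:relations}, the corresponding element of the border basis is
\[
u_by_p-\bar p_a^{-1}\,u_ay_p .
\]
Thus $H(\oi)\ge2^L$. The column of $u_ay_p$ in $E_\oi$ has entries at most $2^{-L}$, while the column of $1$ has all entries $1$. This bounds the condition number. Finally, set $u_a$ to zero at all points with $y_p=1$. This moves each point by at most $2^{-L}$ and makes the column of $u_ay_p$ zero.
\end{proof}

\begin{rem}[Rounding and scaling do not help]
If $X'$ arises from $X_L$ by a perturbation of size $\varepsilon$, then every order ideal of $I(X')$ has stability radius at most $\varepsilon+2^{-L}$, by the triangle inequality.

The span of an order ideal is invariant under translations. So translating $X_L$ into $[1,2]^n$ changes neither its order ideals nor their stability radii. There, relative and absolute perturbations agree up to a factor $2$. Moreover, $(u_a-1)(y_p-1)$ lies in the span of $\oi$, has constant term $1$, and is at most $2^{-L}$ on the translated points. Comparison with the column of $1$ shows that the condition number of $E_\oi$ is at least $2^L$ after every scaling of its columns.
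\end{rem}

\subsection{Homogeneous ideals}

The configuration $\cT_L$ has quadratic size because two coordinates can switch independently. We now use the quadratic monomials in two variables $a,b$ as colors, so that only one switch is left.

\begin{thm}\label{thm:graded}
For every $L\ge1$ there is a homogeneous ideal $I$ with real generators and colength $L\le\mu\le194L$ that contains all monomials of degree $5$ and satisfies $H(I)\ge\varphi^L$.
\end{thm}
\begin{proof}
Regard $p\in\R^3$ as the linear functional on binary quadrics with values $p_1,p_2,p_3$ on $a^2,ab,b^2$. Put
\[
v(\xi)\coloneqq(\xi^2,\xi,1),\quad
f(\xi)\coloneqq(\xi/\varphi,1,0),\quad
g(\xi)\coloneqq(0,\xi/\varphi,1),\quad
o\coloneqq(0,1,0).
\]
For each $\xi=\varphi^l$ with $-L\le l<L$, take the following four sets $T$ and quadrics $q_T$:
\[
\begin{array}{lll}
T_1=\{v(\xi),\,v(-\xi),\,o\}, &\quad& q_{T_1}=(a-\xi b)(a+\xi b),\\[2pt]
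T_2=\{v(\varphi\xi),\,v(-\xi),\,f(\xi)\}, && q_{T_2}=(a-\varphi\xi b)(a+\xi b),\\[2pt]
T_3=\{v(\varphi\xi),\,v(\xi),\,g(\xi)\}, && q_{T_3}=(a-\varphi\xi b)(a-\xi b),\\[2pt]
T_4=\{f(\xi),\,g(\xi)\}, && q_{T_4}=a^2-(\xi/\varphi)ab+(\xi/\varphi)^2b^2 .
\end{array}
\]
Using $\varphi-1=1/\varphi$ and $\varphi+1=\varphi^2$, one checks that $p(q_T)=0$ whenever $p\in T$.

Let $J_p\subset\C[a,b]$ be generated by all cubics, the quadrics annihilated by $p$, and, if $p=v(\xi)$, the form $a-\xi b$. The quadrics in $J_p$ are exactly those annihilated by $p$. Introduce variables $y_p$ and $z_T$, and let $I$ be generated by
\[
(a,b)^4,\qquad y_pJ_p,\qquad z_Tq_T,
\]
together with all quadratic monomials in the $y$'s and $z$'s except the $y_pz_T$ with $p\in T$. The ideal is homogeneous in $(a,b)$ and in each of the other variables separately. The quotient is the direct sum of
\[
\frac{\C[a,b]}{(a,b)^4},\qquad
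y_p\frac{\C[a,b]}{J_p},\qquad
z_T\frac{\C[a,b]}{(q_T)+(a,b)^4},\qquad
y_pz_T\frac{\C[a,b]}{J_p}\quad(p\in T).
\]
These have degree at most $4$, and dimensions $10$, at most $4$, exactly $7$, and at most $4$. There are at most $8L+2$ vectors, $8L$ sets and $22L$ incidences. Hence $L\le\mu\le176L+18\le194L$.

Let $\oi$ be an order ideal of $I$. It contains a basis of each multigraded component. So for each $p$ there is exactly one quadratic monomial $c(p)$ in $a,b$ with $c(p)y_p\in\oi$, and $p(c(p))\ne0$. For $p\in T$, the quadratic monomial accompanying $y_pz_T$ in $\oi$ must also be $c(p)$, by closure under division. Thus $c(p)z_T\in\oi$. We obtain three rules.
\begin{enumerate}
\item No set $T$ has three colors, since $z_Tq_T\in I$.
\item No vector $p=v(\xi)$ has color $ab$, since $ay_p$ and $by_p$ are dependent.
\item The set $T=T_4$ does not have both colors $a^2$ and $b^2$.
\end{enumerate}
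To see (3), note that otherwise $abz_T\notin\oi$. The cubics accompanying $z_T$ form a space of dimension two, so $a^3z_T,b^3z_T\in\oi$. But $q_T$ divides $a^3+(\xi/\varphi)^3b^3$, and hence these two monomials are dependent.

Suppose that $c(v(\xi))=b^2$ and $c(v(\varphi\xi))=a^2$ for one of our values $\xi$. As $c(o)=ab$, the set $T_1$ and rule (2) force $c(v(-\xi))=b^2$. Then $T_2$ forces $c(f(\xi))=a^2$, and $T_3$ forces $c(g(\xi))=b^2$. This contradicts (3).

Therefore $c(v(\varphi^{-L}))=a^2$ or $c(v(\varphi^L))=b^2$. With $p$ the vector in question, the border basis contains $by_p-\varphi^Lay_p$ in the first case and $ay_p-\varphi^Lby_p$ in the second.
\end{proof}

\section{Computing bases of bounded height}\label{sec:upper}

A basis of maximal volume has small coefficients by Cramer's rule, but need not be closed under division. We first change the objective so that every local maximum is an order ideal. Afterwards we show that much less is lost if only connectedness is required.

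\subsection{An exchange algorithm for order ideals}

Let $I$ be $(d,\kappa)$-bounded, and let $\oi_0$ be any order ideal of $I$. Put
\[
m\coloneqq\lceil\log\mu\rceil+3,\qquad
\Lambda\coloneqq md\mu,\qquad
R\coloneqq(d+1)\Lambda+\lceil\log\kappa\rceil+(2d+2)m .
\]
Define $h\colon\N\to\mathbb{Z}$ by $h(0)=0$ and
\[
h(j+1)-h(j)=-R+m\min\{j,d\mu\}.
\]
The function $h$ is convex, its slopes lie in $[-R,-R+\Lambda]$, and its second difference equals $m$ at $j=1,\dots,d\mu$.

For a set $B$ of $\mu$ monomials, let $k(B)\in\N^n$ be the sum of their exponent vectors. Let $\det B$ be the determinant of their coordinates with respect to $\oi_0$. Our objective is
\[
\Phi(B)\coloneqq\abs{\det B}\cdot2^{\,\sum_ih(k_i(B))}.
\]
The \emph{neighbors} of $B$ are the monomial $1$ and all monomials $x_is$ and $s/x_i$ with $s\in B$. We write $B-s+t$ for the result of exchanging $s$ for $t$. If $B$ is a basis, Cramer's rule gives $\abs{\det(B-s+t)}=\abs{c_B(t,s)}\,\abs{\det B}$.

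\begin{alg}[Exchange algorithm]\label{alg:exchange}\mbox{}
\begin{description}
\item[Input] The $\oi_0$-border basis of a $(d,\kappa)$-bounded ideal $I$, and $d,\kappa$.
\item[Output] An order ideal of $I$ as in Theorem~\ref{thm:upper}, with its border basis.
\end{description}
\begin{enumerate}
\item Put $B\coloneqq\oi_0$.
\item While there are $s\in B$ and a neighbor $t\notin B$ with $\Phi(B-s+t)>2\Phi(B)$, replace $B$ by $B-s+t$.
\item Return $B$ and the coefficients $c_B(t,s)$ for $t\in\partial B$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:upper}
Algorithm~\ref{alg:exchange} returns an order ideal $\oi$ of $I$ of degree at most $d$ such that
\[
\sum_{s\in\oi}\abs{c_\oi(t,s)}\le\kappa^{d+1}\,2^{O(d^3\mu\log\mu)}
\qquad\text{for all monomials $t$ with }\deg t\le d+1,
\]
with an absolute implied constant. For rational input, its running time is polynomial in the input length, $d$ and $\log\kappa$.
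\end{thm}
\begin{proof}
\emph{Termination.} Put $H_0\coloneqq H(\oi_0)$. In the coordinates of $\oi_0$, a monomial of degree at most $d$ has $1$-norm at most $(\mu H_0)^d$. So an arbitrary monomial $t$ has $1$-norm at most $\kappa^{\deg t}(\mu H_0)^d$. Since $h(j)\le-(R-\Lambda)j\le-j\log\kappa$, it follows that $\Phi(B)\le(\mu H_0)^{d\mu}$ for every $B$. On the other hand $\Phi(\oi_0)\ge2^{-R\mu^2}$. There are therefore at most $R\mu^2+d\mu\log(\mu H_0)$ exchanges, and $B$ is always a basis.

Each exchange raises the degree of $B$ by at most one. The coordinates of a monomial are obtained by applying the given multiplication matrices to $1$. For rational input all numbers thus have polynomial length, which proves the claim on the running time.

\emph{Rescaling.} Let $B$ be the final basis, and write $c=c_B$ and $k=k(B)$. Put
\[
\omega_i\coloneqq h(k_i)-h(k_i+1)\in[R-\Lambda,R].
\]
By convexity, $h(j)\ge h(k_i)-\omega_i(j-k_i)$ for all $j\in\N$. The stopping condition therefore gives
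\begin{equation}\label{eq:local}
\abs{c(t,s)}\,2^{\ip{\omega}{s-t}}\le2\qquad\text{for all neighbors $t$ and all }s\in B .
\end{equation}
(For $t\in B$ this is trivial.) Write $\hat t\coloneqq2^{-\ip\omega t}\,t$, and equip $A$ with the $1$-norm with respect to the basis $\{\hat s\mid s\in B\}$. The left side of \eqref{eq:local} is the modulus of the coefficient of $\hat s$ in $\hat t$. Hence $\norm1\le2\mu$, and multiplication by $\hat x_i$ has operator norm at most $2\mu$.

\emph{The degree is at most $d$.} Let $\deg t=d+1$, and write $t\equiv\sum_u\gamma_uu$ with $\deg u\le d$ and $\sum_u\abs{\gamma_u}\le\kappa$. Then $\hat t=\sum_u\gamma_u2^{\ip\omega{u-t}}\hat u$ in $A$, and
\[
\ip\omega{u-t}\le dR-(d+1)(R-\Lambda)=(d+1)\Lambda-R .
\]
As $2^m\ge2\mu$, multiplication by $\hat t$ has operator norm at most
\[
\kappa\,2^{(d+1)\Lambda-R}(2\mu)^d\le(2\mu)^{-d-2}.
\]
A monomial $s$ of degree greater than $d$ is a product of one or more monomials of degree $d+1$ and one of degree at most $d$. So $\norm{\hat s}\le(2\mu)^{-d-2}(2\mu)^d\cdot2\mu<1$, and $s\notin B$. In particular $k_i\le d\mu$ for all $i$.

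\emph{Closure under division.} Suppose that $t=x_it'\in B$ and $t'\notin B$. Multiply the expansion of $t'$ by $x_i$ and compare the coefficients of $t$:
\[
1=\sum_{s\in B}c(t',s)\,c(x_is,t).
\]
Choose $s$ with $\abs{c(t',s)\,c(x_is,t)}\ge1/\mu$. We have $x_is\ne t$ because $s\ne t'$, and so $c(x_is,t)\ne0$ implies $x_is\notin B$. Thus
\[
B_1\coloneqq B-s+t'\qquad\text{and}\qquad B_2\coloneqq B-t+x_is
\]
are both exchanges of the kind considered in step (2). They move $k$ in opposite directions: $k(B_1)=k+\delta$ and $k(B_2)=k-\delta$, where $\delta=t'-s\ne0$. If $\delta_j\ne0$, then $1\le k_j\le d\mu$, and convexity gives
\[
h(k_j+\delta_j)+h(k_j-\delta_j)-2h(k_j)\ge m .
\]
Consequently $\Phi(B_1)\Phi(B_2)\ge(2^m/\mu)\,\Phi(B)^2\ge8\,\Phi(B)^2$. The stopping condition bounds the same product by $4\,\Phi(B)^2$, a contradiction. Hence $B$ is an order ideal.

\emph{The coefficients.} If $\deg t\le d+1$, then $\norm{\hat t}\le(2\mu)^{d+2}$ and $\ip\omega{t-s}\le(d+1)R$ for all $s$. Therefore $\sum_s\abs{c(t,s)}\le(2\mu)^{d+2}2^{(d+1)R}$. It remains to note that $R=\log\kappa+O(d^2\mu\log\mu)$.
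\end{proof}

\begin{cor}\label{cor:upper}\mbox{}
\begin{enumerate}
\item Every ideal with zeros in the closed unit polydisc has a border basis of height $2^{O(\mu^4\log\mu)}$. For rational input it can be computed from any border basis in polynomial time.
\item Fix $d\ge4$. The supremum of $\log H(I)$ over all homogeneous ideals of colength at most $\mu$ containing all monomials of degree $d+1$ is $\Omega(\mu)$ and $O(\mu\log\mu)$.
\item For fixed $d$ and $\ell$, every $(d,\ell)$-interpolable set $X$ has an order ideal $\oi$ with $\rho(\oi,X)\ge2^{-O(\mu\log\mu)}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem~\ref{thm:upper} with $d=\mu$ and $\kappa=2^\mu$, using Lemma~\ref{lem:bounded}(1). For (2), combine it with Theorem~\ref{thm:graded}. For (3), apply it with $\kappa=\mu\ell$. The columns of $E_\oi^{-1}$ are the expansions of the indicator functions, so $\norm{E_\oi^{-1}}_1\le2^{O(\mu\log\mu)}$. Now use Lemma~\ref{lem:bounded}(3).
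\end{proof}

\subsection{Bases connected to \texorpdfstring{$1$}{1}}

The proofs in Section~\ref{sec:lower} use that a monomial brings along two different divisors. In a basis connected to $1$ it only has to bring along one. This removes the exponential dependence on $\mu$.

\begin{thm}\label{thm:connected}
Every $(d,\kappa)$-bounded ideal has a monomial basis $B$ of degree at most $d$ that is connected to $1$ and satisfies
\[
\sum_{s\in B}\abs{c_B(t,s)}\le(\kappa\mu)^{2^d(2d+6)}
\qquad\text{for all monomials $t$ with }\deg t\le d+1 .
\]
\end{thm}
\begin{proof}
Put $N\coloneqq\kappa\mu\ge2$. Among the monomial bases of degree at most $d$, let $B^*$ have the largest determinant in modulus. Equip $A$ with the Hermitian norm for which $B^*$ is orthonormal. By Cramer's rule, monomials of degree at most $d$ have norm at most $\sqrt\mu$. Those of degree $d+1$ then have norm at most $\kappa\sqrt\mu$. So multiplication by a variable has operator norm at most $N$. Applying this to an element of $B^*$ gives $\norm1\ge N^{-d}$.

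Define
\[
\Gamma_0\coloneqq N^d,\quad\Gamma_k\coloneqq N^{d+6}\Gamma_{k-1}^2,\qquad
\eta_0\coloneqq0,\quad\eta_k\coloneqq N\eta_{k-1}+N^{-d-1}.
\]
For $k=0,\dots,d$ we construct a linearly independent set $C_k$ of monomials of degree at most $k$, connected to $1$, such that:
\begin{enumerate}
\item the coefficients of any $g\in\spn C_k$ have absolute sum at most $\Gamma_k\norm g$;
\item every monomial of degree at most $k$ has distance at most $\eta_k$ from $\spn C_k$.
\end{enumerate}
Take $C_0\coloneqq\{1\}$. Given $C_{k-1}$, put $\theta\coloneqq N^{-d-2}/\Gamma_{k-1}$. Choose $S\subseteq\partial C_{k-1}$ maximizing $\vol(C_{k-1}\cup S)\,\theta^{-\abs S}$, where $\vol$ is the square root of the Gram determinant. Let $C_k\coloneqq C_{k-1}\cup S$. This set is independent and connected to $1$. By maximality, every element of $\partial C_{k-1}$ has distance at most $\theta$ from $\spn C_k$, and every $s\in S$ has distance at least $\theta$ from $\spn(C_k\setminus\{s\})$.

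For (1), let $\norm g\le1$. Its coefficients on $S$ have modulus at most $1/\theta$. Its part in $\spn C_{k-1}$ therefore has norm at most $1+\mu^{3/2}/\theta$. So the absolute sum of all coefficients is at most
\[
\mu/\theta+\Gamma_{k-1}(1+\mu^{3/2}/\theta)\le3N^2\Gamma_{k-1}/\theta\le\Gamma_k .
\]
For (2), let $t=x_it'$ with $\deg t'\le k-1$, and let $g$ be the orthogonal projection of $t'$ to $\spn C_{k-1}$. Then $\norm{t-x_ig}\le N\eta_{k-1}$ and $\norm g\le N$. Hence $x_ig$ has distance at most $N\Gamma_{k-1}\theta=N^{-d-1}$ from $\spn C_k$, and (2) follows.

We have $\eta_d<1/N\le1/\sqrt\mu$. If $\spn C_d$ were a proper subspace, a unit normal vector would have inner product of modulus at least $1/\sqrt\mu$ with some element of $B^*$. This contradicts (2). So $B\coloneqq C_d$ is a basis. By (1), the sum in the statement is at most $N\Gamma_d\le N^{2^d(2d+6)}$.
\end{proof}

As in Corollary~\ref{cor:upper}(3), it follows that for fixed $d$ every $(d,\ell)$-interpolable set has a basis connected to $1$ whose height and inverse stability radius are polynomial in $\mu$ and $\ell$. This includes the sets $X_L$.

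\section{Complexity of finding stable order ideals}\label{sec:hard}

Braun and Pokutta \cite{BP09} proved that maximizing a linear preference over order ideals is NP-hard. We show that the numerical preference is hard even to approximate. Fix $0<\varepsilon<1/2$.

\medskip\noindent
\textsc{Gap height}: Given rational homogeneous generators of an ideal $I$ containing all monomials of degree $4$, distinguish between $H(I)\le8$ and $H(I)\ge2^{\mu^{1/2-\varepsilon}}$.
\medskip

For a configuration $\cT$, take a variable $u_i$ for each coordinate, and variables $y_p$ and $z_T$ as before. Let $I(\cT)$ be generated by
\begin{itemize}
\item all $u_iu_j$, and all quadratic monomials in the $y$'s and $z$'s except the $y_pz_T$ with $p\in T$;
\item all $y_p\lambda$ with $\lambda(p)=0$, and all $z_T\lambda$ with $\lambda$ vanishing on $T$, where $\lambda$ is a linear form in the $u_i$.
\end{itemize}

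\begin{lem}\label{lem:dictionary}
The order ideals of $I(\cT)$ correspond to the following data: a coloring $c$, and for each triple $T$ a pair $C(T)$ of coordinates that contains the colors of $T$ and is linearly independent as functions on $\spn T$. The height is the maximum of the loss of $c$ and the moduli of the coefficients expressing the other coordinates through $C(T)$ on $\spn T$.
\end{lem}
\begin{proof}
The ideal is homogeneous in the $u$'s and in each other variable. Taking a basis of each multigraded component, and imposing closure under division, we see that an order ideal consists of
\[
1,\quad u_i,\quad y_p,\quad u_{c(p)}y_p,\quad z_T,\quad u_az_T\ \ (a\in C(T)),\quad y_pz_T,\quad u_{c(p)}y_pz_T\ \ (p\in T),
\]
with data as stated. The border monomials outside $I(\cT)$ have the form $u_by_p$, $u_by_pz_T$ or $u_bz_T$. The first two kinds have the coefficient $p_b/p_{c(p)}$, and the third has the coefficients of $u_b$ in terms of $C(T)$.
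\end{proof}

\begin{thm}\label{thm:hard}
\textup{\textsc{Gap height}} is NP-hard.
\end{thm}
\begin{proof}
We reduce from $3$-colorability \cite{GJ} of a graph $(V,E)$ without isolated vertices. The coordinates are $0$, $*$ and the vertices. For $L\ge4$, let $\cT$ be the union of the gadgets
\begin{align*}
&G_{v*}(\alpha,\beta) &&\text{for }v\in V,\ \alpha\in\Sigma_L\setminus\{1,2,4\},\ \beta\in\Sigma_L,\\
&G_{vv'}(\alpha,\alpha) &&\text{for }vv'\in E,\ \alpha\in\{1,2,4\}.
\end{align*}
Then $I\coloneqq I(\cT)$ has colength $\mu=O(\abs VL^2+\abs E)$. Taking for $L$ a sufficiently large fixed power of $\abs V+\abs E$, we have $L\ge\mu^{1/2-\varepsilon}$, and the construction takes polynomial time.

Suppose $H(I)<2^L$. Lemma~\ref{lem:dictionary} gives an admissible coloring with loss less than $2^L$. By Lemma~\ref{lem:color}(2), every $i\in V\cup\{*\}$ switches at some $\alpha_i\in\Sigma_L$. By Lemma~\ref{lem:color}(1), we have $\alpha_v\in\{1,2,4\}$ for all vertices, and $\alpha_v\ne\alpha_{v'}$ for all edges. So the graph is $3$-colorable.

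Conversely, let $\alpha_v\in\{1,2,4\}$ be a proper coloring of the graph, and put $\alpha_*\coloneqq1$. Choose $\theta_0=1$ and $\theta_i\in(\alpha_i,2\alpha_i)$ such that no quotient of two of the $\theta$'s is a power of $2$. Let $c(p)$ be the coordinate $i$ maximizing $p_i/\theta_i$. It is unique, and the loss is at most $8$ because all $\theta_i$ lie in $[1,8)$.

Let $T$ be a triple of a gadget $G_{ij}(\alpha,\beta)$ in $\cT$. On $\spn T$ all coordinates other than $0,i,j$ vanish, and these three satisfy one equation $\lambda_0u_0+\lambda_iu_i+\lambda_ju_j=0$. Let $l$ maximize $\abs{\lambda_l}\theta_l$, and put $C(T)\coloneqq\{0,i,j\}\setminus\{l\}$. Then $u_l$ is expressed through $C(T)$ with coefficients of modulus at most $8$. It remains to show that no $p\in T$ has color $l$.

Suppose $c(p)=l$, so that $\lambda_lp_l\ne0$. If exactly one other term $\lambda_{l'}p_{l'}$ is nonzero, then $\abs{\lambda_l}p_l=\abs{\lambda_{l'}}p_{l'}$. Together with $p_l/\theta_l>p_{l'}/\theta_{l'}$ this gives $\abs{\lambda_l}\theta_l<\abs{\lambda_{l'}}\theta_{l'}$, a contradiction. So all three terms are nonzero. This happens only for $p=r$ in the first triple of \eqref{eq:gadget}, whose equation is
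\[
u_0=\frac{u_i}{2\alpha}+\frac{u_j}{2\beta}.
\]
If $l=i$, then $c(r)=i$ gives $\alpha>\theta_i$, while the choice of $l$ gives $\theta_i\ge2\alpha$. The case $l=j$ is excluded in the same way. If $l=0$, we obtain $\alpha<\theta_i<2\alpha$ and $\beta<\theta_j<2\beta$. Then $\alpha=\alpha_i$ and $\beta=\alpha_j$, and $\cT$ contains no such gadget. By Lemma~\ref{lem:dictionary}, $H(I)\le8$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The freedom to choose the order ideal turns the unbounded coefficients of Gr\"obner bases into coefficients with polynomially many digits before the decimal point. It cannot make them polynomially bounded, even for cubic interpolation on well-separated points. In bounded degree, passing to bases connected to $1$ can. This is consistent with the experiments in \cite{TV}, where numerically selected bases leave the class of order ideals.

Three questions remain open. First, our lower bounds hold in the given coordinates, as border bases are defined. We do not know whether a random unitary change of coordinates always yields a border basis of polynomial height in bounded degree. Second, the number of variables in our examples grows linearly with $\mu$, and we do not know the optimal height for a fixed number of variables. Third, for interpolable sets of points there is a gap between the exponents $\sqrt\mu$ in Theorem~\ref{thm:points} and $\mu\log\mu$ in Corollary~\ref{cor:upper}.

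\end{document}
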